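\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\SYM{{\bf SYM}}\newcommand\BAL{{\bf BAL}}\newcommand\POS{{\bf POS}}
\newcommand\E{\mathbb E}\newcommand\pr{\mathbb P}\newcommand\RR{\mathbb R}
\newcommand\GG{\mathbb G}\newcommand\G{\boldsymbol G}\newcommand\TT{\mathbb T}
\newcommand\PSI{\boldsymbol\psi}\newcommand\one{\boldsymbol 1}\newcommand\X{\mathsf X}
\newcommand\cA{\mathcal A}\newcommand\cE{\mathcal E}\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}\newcommand\cK{\mathcal K}\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}\newcommand\cP{\mathcal P}\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}\newcommand\cY{\mathcal Y}
\newcommand\dc{d_{\rm cond}}\newcommand\dKS{d_{\rm KS}}
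\newcommand\eps{\varepsilon}\newcommand\dd{{\rm d}}
\newcommand\bck[1]{\langle #1\rangle}
\DeclareMathOperator\Var{Var}\DeclareMathOperator\Cov{Cov}\DeclareMathOperator\tr{tr}
\DeclareMathOperator\KL{KL}\DeclareMathOperator\corr{corr}

\begin{document}
\title{The number of solutions of random constraint satisfaction problems at the condensation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan, Kapetanopoulos and M\"uller found the limiting distribution of the partition function of a wide class of random constraint satisfaction problems at densities strictly below the condensation threshold. We remove two of their four hypotheses. Under the convexity condition by which they locate the threshold, we then extend the limit law to all densities, including the threshold and its critical window. If condensation precedes the Kesten--Stigum bound, the window has width $n^{-1/2}$. Inside it the known product over short cycles acquires an independent random factor, which we express through an explicit Gaussian process on the maximisers of the Bethe functional. Hard constraints are allowed, no parameter has to be large, and the maximisers need not be unique or non-degenerate.
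\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
A sparse random constraint satisfaction problem (`CSP') of moderate density has exponentially many solutions. If the problem is sufficiently symmetric, their number nevertheless fluctuates by only a bounded factor once the number of constraints is accounted for. The main theorem of Coja-Oghlan, Kapetanopoulos and M\"uller~\cite{CKM} identifies this factor as a product over the short cycles of the instance. It holds at every density strictly below the condensation threshold $\dc$ predicted in~\cite{pnas}. Under a convexity condition that the standard examples satisfy, they also show that above $\dc$ the number of solutions falls exponentially short of its mean. This leaves open how one regime turns into the other, and what happens at $\dc$ itself.

We answer both questions. The answer has a simple interpretation. The logarithm of the size of the cluster around a planted solution fluctuates on the scale $\sqrt n$, and at $\dc$ it is centred at the logarithm of the expected number of all solutions. Solutions whose clusters exceed this size contribute to the first moment, but a typical instance has none of them. The fraction that remains is random, because part of the fluctuation is decided by the instance and only the rest by the choice of the solution.

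\subsection{Random graph colouring}
Let $Z_q(\GG)$ be the number of $q$-colourings of a random graph with $n$ vertices and $\boldsymbol m\sim{\rm Po}(d_nn/2)$ edges. Put $\delta_\ell=(q-1)(1-q)^{-\ell}$.

\begin{theorem}\label{Thm_col}
Let $q\ge5$, $d=\dc$, $t\in\RR$ and $d_n=d+t/\sqrt n$. With independent $K_\ell\sim{\rm Po}(d^\ell/(2\ell))$,
$$\frac{Z_q(\GG)}{q^n(1-1/q)^{\boldsymbol m}}\longrightarrow\cY_t\cdot e^{-d\delta_1/2-d^2\delta_2/4}\prod_{\ell\ge3}(1+\delta_\ell)^{K_\ell}e^{-d^\ell\delta_\ell/(2\ell)}\qquad\text{in distribution.}$$
The random variable $\cY_t$, defined in \eqref{eqY}, is non-constant and independent of the $K_\ell$. As $t$ runs through $\RR$ it decreases from $(1+d/(q-1))^{(1-q)/2}$ to $0$. For $q\in\{3,4\}$ the same holds if $\dc<(q-1)^2$, and otherwise the limit is $0$.
\end{theorem}

\section{Main results}

\subsection{Random constraint satisfaction problems}
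Fix $k\ge2$, a set $\Omega$ of size $q\ge2$ and a finitely supported distribution $P$ on functions $\Omega^k\to[0,1]$. Let $\PSI$ be a sample from $P$. The random CSP $\GG$ of density $d$ has variables $x_1,\dots,x_n$ and ${\rm Po}(dn/k)$ constraints. Each constraint $a$ has an independent function $\psi_a\sim P$ and a tuple $\partial a$ of $k$ distinct variables. The tuples are uniformly random, subject to their underlying sets being distinct. For an instance $G$ put $\psi_G(\sigma)=\prod_a\psi_a(\sigma(\partial a))$ and $Z(G)=\sum_\sigma\psi_G(\sigma)$.

Let $\cP(\Omega)$ be the simplex of distributions on $\Omega$, and write $\bar\rho$ for uniform distributions. Let $\cP^2_*$ be the compact space of distributions on $\cP(\Omega)$ with barycentre $\bar\rho$. We extend each $\psi$ multilinearly to $\cP(\Omega)^k$ and put $\phi(\rho)=\E\PSI(\rho,\dots,\rho)$. We assume that $\xi=\phi(\bar\rho)>0$. We need three of the five conditions of \cite{CKM}.
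\begin{description}
\item[SYM] $P$ is invariant under permutations of the arguments, and almost surely $\PSI(\omega,\bar\rho,\dots,\bar\rho)=\xi$ for all $\omega$.
\item[BAL] $\phi$ is concave and is maximised at $\bar\rho$.
\item[POS] Let $E_j(\pi_1,\dots,\pi_k)=\E(1-\PSI(\mu_1,\dots,\mu_k))^j$, with independent $\mu_i\sim\pi_i$. For all $j\ge2$ and $\pi,\pi'\in\cP_*^2$,
$$E_j(\pi',\dots,\pi')+(k-1)E_j(\pi,\dots,\pi)\ge kE_j(\pi',\pi,\dots,\pi).$$
\end{description}
For an instance with $n$ variables and $m$ constraints we study
$$\bar Z(G)=Z(G)/(q^n\xi^m).$$
This is unchanged if all functions are divided by $\xi$. \emph{We do so from now on, so that $\xi=1$.}

\subsection{The condensation threshold}
A \emph{field} is a function $h:\Omega\to[0,\infty)$, regarded as a unary constraint. Its average over $\Omega$ is $\bar h$. A \emph{field intensity} is a finite measure $\eta$ on a bounded set of fields with $\int(h-1)\dd\eta=0$. An example is the law $\hat\pi$ of $\PSI(\,\cdot\,,\mu_2,\dots,\mu_k)$, where the $\mu_i$ are independent samples from $\pi\in\cP^2_*$. Let $\Pi$ be the product of the fields of a Poisson process with intensity $\eta$, and let $\Lambda(x)=x\ln x$. Define $V(\eta)\in\RR$ and $\cT(\eta)\in\cP_*^2$ by
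$$V(\eta)=\E\Lambda(\bar\Pi),\qquad\int\varphi\,\dd\cT(\eta)=\E\big[\bar\Pi\,\varphi(\Pi/(q\bar\Pi))\big].$$
Put $H(\pi_1,\dots,\pi_k)=\E\Lambda(\PSI(\mu_1,\dots,\mu_k))$ with independent $\mu_i\sim\pi_i$, and $H(\pi)=H(\pi,\dots,\pi)$. Let
$$B(\pi)=V(d\hat\pi)-\frac{d(k-1)}kH(\pi),\qquad f(d)=\max_{\cP_*^2}B,\qquad\dc=\inf\{d>0:f(d)>0\}.$$
The Bethe functional of \cite{CKM} is $B+\ln q+\frac dk\ln\xi$, with the original $\xi$, so this is the same threshold. Finally, let
$$\cF=\{\pi\in\cP_*^2:\cT(d\hat\pi)=\pi\},\qquad\cM=\{\pi\in\cF:B(\pi)=f(d)\}.$$
Both sets are compact. The \emph{trivial} fixed point $\pi_0=\delta_{\bar\rho}$ has $B(\pi_0)=H(\pi_0)=0$.

Let $\Phi_\psi(\omega,\omega')=\psi(\omega,\omega',\bar\rho,\dots,\bar\rho)/q$, $\Phi=\E\Phi_{\PSI}$ and $\Xi=\E[\Phi_{\PSI}\otimes\Phi_{\PSI}]$. The Kesten--Stigum bound $\dKS\in(0,\infty]$ is the reciprocal of the largest eigenvalue of $(k-1)\Xi$ on $\cE=\one^\perp\otimes\one^\perp$. We quote the following from \cite[Lemma~5.4 and Theorem~2.6]{CKM}. Under \SYM\ and \BAL, the matrix $\Phi$ is symmetric, stochastic and negative semidefinite on $\one^\perp$, the operator $\Xi$ is self-adjoint and preserves $\cE$, and $\dc\le\dKS$.

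\subsection{A Gaussian field}\label{Sec_field}
For $s\in[0,1]$ let $\TT_s$ be the Galton--Watson tree in which a variable has ${\rm Po}(ds^{k-1})$ constraints as children. Each of these has a function drawn from $P$, holds its parent in a random position and has $k-1$ new variables as children. The root $r$ gets a uniform value $\sigma(r)$. Given the value of its parent, the children of a constraint $a$ get values with probability proportional to $\psi_a$. This tree describes the neighbourhood of $x_{sn}$ in the instance induced on $x_1,\dots,x_{sn}$.

Consider the functions $g(s,\TT_s,\sigma)$ with $\|g\|^2=\int_0^1\E g^2\,\dd s<\infty$. Let $\X$ be the centred Gaussian field on them with
$$\E[\X(g)\X(g')]=\int_0^1\Cov\big(g(s,\TT_s,\sigma),g'(s,\TT_s,\sigma)\big)\,\dd s.$$
Let $\cG$ be the $\sigma$-algebra generated by those $\X(g)$ for which $g$ does not depend on the values $\sigma$. The vector $\mathsf z$ with entries $\mathsf z_\omega=\X(\sqrt q\,\one\{\sigma(r)=\omega\})$ is standard Gaussian on $\one^\perp$ and independent of $\cG$. Put
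$$\mathsf w=\exp\Big(\frac{d(k-1)}2\bck{\Phi\mathsf z,\mathsf z}\Big),\qquad c_d=\E\mathsf w=\det\big(1-d(k-1)\Phi|_{\one^\perp}\big)^{-1/2}.$$

Let $\pi\in\cP_*^2$. At a variable with value $\omega$, a \emph{$\pi$-field} is a field with law $h(\omega)\dd\hat\pi(h)$. A \emph{$\pi$-message} is a field $q\mu$, where $\mu$ has law $q\mu(\omega)\dd\pi(\mu)$. Let $N$ be $(\TT_s,\sigma)$ cut off after generation $\ell\ge1$ of variables. Give each variable of generation $\ell$ a $\pi$-message, and each earlier variable ${\rm Po}(d-ds^{k-1})$ many $\pi$-fields, all independently. Call the result $N^+$, and obtain $N^+-r$ by deleting the root with its constraints and fields. Put
$$\cL=\ln\frac{Z(N^+)}{qZ(N^+-r)},\qquad g_\pi^\ell(s,N)=\E[\cL\mid N].$$
If $\pi\in\cF$, then summing out the last generation produces $\pi$-messages in the previous one. So the law of $\cL$ does not depend on $\ell$, and $g_\pi^\ell$ is an $L^2$-bounded martingale in $\ell$. Let $g_\pi$ be its limit and $\X_\pi=\X(g_\pi)$. Note that $\X_{\pi_0}=0$.

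Suppose that \POS\ holds and $d=\dc<\dKS$. We will show that $\cM^*=\cM\setminus\{\pi_0\}$ is non-empty and compact, that $H>0$ on $\cM^*$, and that $(\X_\pi)_{\pi\in\cM}$ has a continuous version. Define
\begin{equation}\label{eqY}
\cY_t=\E\Big[\mathsf w\,\one\Big\{\max_{\pi\in\cM^*}\big(\X_\pi+tH(\pi)/k\big)<0\Big\}\,\Big|\,\cG\Big],\qquad\cY_{-\infty}=c_d,\qquad\cY_{\infty}=0.
\end{equation}

\subsection{The number of solutions}
Let $\kappa_\ell=(d(k-1))^\ell/(2\ell)$ and $K_\ell\sim{\rm Po}(\kappa_\ell)$. Let $w_{\ell,1},w_{\ell,2},\dots$ be copies of $w_\ell=\tr(\Phi_{\PSI_1}\cdots\Phi_{\PSI_\ell})$, with independent $\PSI_j\sim P$. All these variables are independent of each other and of $\X$. Put
$$\cW_j=\prod_{\ell\le j}e^{\kappa_\ell(1-\tr\Phi^\ell)}\prod_{i\le K_\ell}w_{\ell,i}.$$
For $d<\dKS$ this martingale converges in $L^2$ to a limit $\cW$. Obtain $\cK$ from $\cW$ by setting $K_1=0$, and also $K_2=0$ if $k=2$. This is the variable $\cK$ of \cite{CKM}.

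\begin{theorem}[\SYM, \BAL]\label{Thm_main}
Let $\GG$ have density $d_n\to d\in(0,\infty)$. The following limits hold in distribution.
\begin{enumerate}[(i)]
\item If $d<\dc$, then $\bar Z(\GG)\to c_d\,\cK$.
\item If $d\ge\dKS$, then $\bar Z(\GG)\to0$.
\item Suppose that \POS\ holds, that $\dc\le d<\dKS$ and that $\sqrt n(d_n-\dc)\to t\in[-\infty,\infty]$. Then
$$\bar Z(\GG)\to\cY_t\,\cK.$$
For finite $t$ the support of $\cY_t$ lies in $[0,c_d]$ and contains both endpoints.
\end{enumerate}
\end{theorem}

Thus under \SYM, \BAL\ and \POS\ the normalised partition function converges in distribution at every density.

\subsection{Discussion and related work}
Under two further hypotheses, {\bf MIN} and {\bf UNI}, part (i) is \cite[Theorem~2.7]{CKM}. Without {\bf UNI} the variable $\cK$ may vanish. The constant printed in the arXiv version of \cite{CKM} differs from $c_d$; forests, for which $\bar Z=1$, confirm the present one. Earlier cases are soft constraints~\cite{SoftCon} and colourings with many colours~\cite{Ras}. Mossel, Sly and Sohn~\cite{MSS} prove a general limit law for the likelihood ratio below the weak recovery threshold, and (i) is close to their result. None of these papers treats the critical point, and part (iii) is our main contribution.

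The mechanism behind (iii) is familiar from the random energy model, where $Z/\E Z\to1/2$ at the critical temperature~\cite{BKL}. Goswami~\cite{Gos} obtained a Gaussian scaling window for satisfiability in a XORSAT model. Panagiotou and Pasch~\cite{PP} bound the rate of convergence of the planted free energy for soft constraints. Here we need that free energy up to $o(\sqrt n)$, with hard constraints, at a point where several phases coexist.

The proof starts from the scheme of \cite{SoftCon,CKM,CKPZ}. This combines pinning~\cite{CKPZ,Mon}, interpolation~\cite{FL}, the Aizenman--Sims--Starr argument~\cite{ASS} and small subgraph conditioning~\cite{Janson,RW} with a truncation of the overlap. As in \cite{MSS}, we work with the exact likelihood ratio. Four further ideas are borrowed.
\begin{itemize}
\item The proof of Lemma~\ref{Lem_pin} adapts the leave-one-out variance bound of Rogers and Wagner~\cite{RoW}.
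\item Lemma~\ref{Lem_endo} is an endogeny statement in the sense of Aldous and Bandyopadhyay~\cite{AB}.
\item Lemma~\ref{Lem_select} follows the convex selection principle of Chen, Mourrat and Xia~\cite{CMX}, with separate convexity used as in~\cite{BKK}.
\item The zero--one law in Section~\ref{Sec_finish} is modelled on that of It\^o and Nisio~\cite{IN}.
\end{itemize}

We do not prove (iii) without \POS. Also, if $\dc=\dKS$, we show only that the limit at the threshold is zero. A non-degenerate law would then need another normalisation, as in the critical Sherrington--Kirkpatrick model~\cite{DH}.

\section{Examples}
In this section $\xi$ has its original value. Hypergraph $q$-colouring, $k$-NAESAT and $k$-XORSAT satisfy \SYM\ and \BAL. In each case $E_j$ is a positive combination of products $\prod_iy(\pi_i)$, with $y$ a non-negative linear functional. So \POS\ follows from $x^k+(k-1)y^k\ge kxy^{k-1}$.

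For $\{0,1\}$-valued constraints, evaluating $B$ at the uniform distribution on the vertices of the simplex gives $\dc\le k\ln q/\ln(1/\xi)$. For colouring, and for NAESAT with $q=2$, we have $\xi=1-q^{1-k}$ and $\dKS=(q^{k-1}-1)^2/(k-1)$. Hence $\dc<\dKS$ if $q\ge5$, if $k\ge5$, or if $q,k\ge3$. So Theorem~\ref{Thm_col} follows from Theorem~\ref{Thm_main} and \eqref{eqY}. For XORSAT with $k\ge3$ we have $\dKS=\infty$. For odd $k$ this problem violates {\bf MIN}.

\section{Preliminaries and notation}
We assume \SYM\ throughout. Constants $C$ depend only on $P$ and on upper bounds for the density and for the mass of the field intensity. For a field intensity $\eta$ put $\eta[\pi]=\iint\Lambda(h\cdot\mu)\dd\eta(h)\dd\pi(\mu)$, so that $\hat\pi[\pi']=H(\pi',\pi,\dots,\pi)$. Differentiating a Poisson expectation gives
\begin{equation}\label{eqV}
\partial_\eps V(\eta+\eps\eta')|_{\eps=0}=\eta'[\cT(\eta)].
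\end{equation}
By the series $\Lambda(1-x)=-x+\sum_{j\ge2}x^j/(j(j-1))$, condition \POS\ implies that on $\cP_*^2$
\begin{equation}\label{eqD}
D(\pi',\pi):=\tfrac1kH(\pi')+\tfrac{k-1}kH(\pi)-\hat\pi[\pi']\ge0.
\end{equation}
This is our only use of \POS.

\subsection{The Poisson and planted models}
In the model $\G$ the constraints form a Poisson process with intensity $dP(\psi)/(kn^{k-1})$ on pairs $(\partial a,\psi)$, and repeated variables are allowed. In the planted model $\G^*=\G^*(n,d,\eta)$ we first draw a uniform assignment $\sigma^*$ and multiply this intensity by $\psi(\sigma^*(\partial a))$. Each variable $x$ also receives a Poisson process of fields with intensity $h(\sigma^*(x))\dd\eta(h)$. Fields count as factors of $\psi_G$, and by default $\eta=0$. The likelihood ratio of $\G^*$ against the model with untilted intensities is
$$L(G)=q^{-n}\sum_\sigma L_\sigma(G),\qquad L_\sigma(G)=\psi_G(\sigma)\exp\big(-\tfrac{dn}k(\phi(\rho_\sigma)-1)\big),$$
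where $\rho_\sigma$ is the empirical distribution of $\sigma$. Under \BAL\ we have $\bar Z\le L$. By \SYM, $\phi(\rho)=1+O(|\rho-\bar\rho|^2)$.

Given $\G^*=G$, the assignment $\sigma^*$ has law $\mu_G(\sigma)\propto L_\sigma(G)$. We write $\bck\cdot$ for averages under this posterior, and $\mu_x,\mu_{x,y},\dots$ for its marginals. The \emph{state} of $G$ is $\pi_G=\frac1n\sum_x\delta_{\mu_x}$.

Let $F(n,d,\eta)=\E\ln L(\G^*)\ge0$. With $\PSI$ placed on a uniform tuple,
\begin{equation}\label{eqF}
\partial_dF=\frac nk\E[\Lambda(\bck\PSI)-\bck\PSI+1]=\frac nk\E\Lambda(\bck\PSI)+O(1),\qquad\partial_\eps F(n,d,\eta+\eps\eta')=n\,\E\eta'[\pi_{\G^*}].
\end{equation}
By Jensen's inequality both derivatives increase with $d$ and with $\eta$.

Suppose that we add one planted constraint, one field, or one variable with its $j$ constraints and fields. Then $L$ is multiplied by a conditional likelihood ratio. This ratio is at most $C^{1+j}$, and its reciprocal has bounded mean. Hence
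\begin{equation}\label{eqMom}
\text{the resulting change of $\ln L$ has bounded moments of all orders.}
\end{equation}
The same applies to $\cL$. We use this without comment to pass from convergence in probability to convergence in $L^2$.

\subsection{Pinning}
A \emph{pin} is a field $q\one\{\,\cdot=\omega\}$; it reveals the planted value. Let $\eta_{\rm pin}$ be uniform on the $q$ pins, and put $I(\pi)=\eta_{\rm pin}[\pi]\in[0,\ln q]$. A planted instance is \emph{$\Theta$-pinned} if it has ${\rm Po}(\vartheta)$ additional pins at uniform variables, where $\vartheta$ is uniform on $[\Theta,2\Theta]$. The usual pinning lemma gives errors of order $\Theta^{-1/2}$, which is too weak for us. The following sharper form is proved in Appendix~\ref{Apx}.

\begin{lemma}\label{Lem_pin}
Let $G$ be $\Theta$-pinned, let $y_1,\dots,y_r$ be independent uniform variables, and let $\Psi:\Omega^r\to[0,K]$ with $K\ge1$. Then
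$$\E\KL(\mu_{y_1,\dots,y_r}\|\mu_{y_1}\otimes\dots\otimes\mu_{y_r})\le\frac{r^2\ln q}\Theta,\qquad\big|\E\Lambda(\bck{\Psi(\sigma(y_1),\dots,\sigma(y_r))})-\E\Lambda(\Psi(\mu_{y_1},\dots,\mu_{y_r}))\big|\le\frac{C^rK^2}\Theta.$$
\end{lemma}

The barycentre of $\pi_G$ is $\bar\rho+\delta$, where $\delta=\bck{\rho_\sigma}-\bar\rho$ satisfies $\E\delta=0$ and $\E|\delta|^2\le1/n$. So $\pi_G$ need not lie in $\cP_*^2$. To \emph{tilt} $\pi$ by $w\in(0,\infty)^\Omega$ means to weight $\mu$ by $w\cdot\mu$ and move it to $w\mu/(w\cdot\mu)$. Let $\pi_G^\circ\in\cP_*^2$ be the tilt of $\pi_G$ by $1/(1+q\delta)$. In the exponentially unlikely event that $|\delta|>1/(2q)$, put $\pi_G^\circ=\pi_0$.

For $\Psi\ge0$, the map $w\mapsto\Lambda(\Psi(w\mu_1,\dots,w\mu_r))$ has first and second derivatives that are continuous in the $\mu_i$, because the derivatives of $\Psi(w\mu_1,\dots,w\mu_r)$ are at most $Cr^2$ times its value. Hence each of the functionals $J(\pi)=V(d\hat\pi+\eta)$, $H(\pi)$, $\eta[\pi]$ satisfies
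\begin{equation}\label{eqTilt}
J(\pi_G)=J(\pi_G^\circ)+\lambda(\pi_G^\circ)\cdot\delta+O(|\delta|^2),
\end{equation}
with $\lambda$ continuous in $\pi_G^\circ$, $d$ and $\eta$. For any fixed $\pi$, Cauchy--Schwarz gives
\begin{equation}\label{eqLin}
|\E[\lambda(\pi_G^\circ)\cdot\delta]|\le n^{-1/2}\big(\E|\lambda(\pi_G^\circ)-\lambda(\pi)|^2\big)^{1/2}.
\end{equation}

\begin{lemma}\label{Lem_cav}
Let $G$ be a $\Theta$-pinned copy of $\G^*(n,d,\eta)$, with $1\ll\Theta\ll n$. The following hold up to errors that vanish in probability.
\begin{enumerate}[(i)]
\item The empirical law of the pairs $(\sigma^*(x),\mu_x)$ is $\mu(\omega)\dd\pi_G(\mu)$.
\item Attach a bounded number of planted variables, constraints and fields to $G$, at variables $y_1,\dots,y_r$ whose law has bounded density with respect to the uniform law. Then the state does not change. The change of $\ln L$ and the marginals of the new variables can be computed with $G$ replaced by the fields $q\mu_{y_i}$.
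\item $\pi^\circ_G=\cT(d\hat\pi_G^\circ+\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the first bound of Lemma~\ref{Lem_pin} with $r=2$ and Chebyshev's inequality.

In (ii), $L$ is multiplied by $\bck\Psi+o(1)$, where $\Psi(\sigma(y_1),\dots,\sigma(y_r))$ is the weight of the new factors averaged over the new values. Indeed, the exponent in $L_\sigma$ changes by only $O(|\rho_\sigma-\bar\rho|+1/n)$. Given $G$, the attachment is sampled with weight $O(\bck\Psi)$, so $\pr[\bck\Psi\le\eps]=O(\eps)$. We may therefore replace the joint marginal by the product of the marginals inside logarithms and quotients. Doing so with one more uniform variable shows that the marginal of that variable changes by $o(1)$.

For (iii), remove $x_n$ and attach it again. By (i), (ii) and exchangeability, for continuous $\chi$ and $\varphi$,
$$\E\Big[\chi(\pi_G^\circ)\int\varphi\,\dd\pi_G\Big]=\E[\chi(\pi_G^\circ)\varphi(\mu_{x_n})]=\E\Big[\chi(\pi_G^\circ)\int\varphi\,\dd\cT(d\hat\pi_G^\circ+\eta)\Big]+o(1).$$
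Now take $\chi(\pi)=\int\varphi\,\dd(\pi-\cT(d\hat\pi+\eta))$.
\end{proof}

\section{Proof strategy}

\subsection{The planted free energy}
We first record two facts about the leading order.

\begin{proposition}[\SYM]\label{Prop_triv}
We have $H>0$ on $\cF\setminus\{\pi_0\}$. For every $d_0<\dKS$ there is a neighbourhood of $\pi_0$ that contains no other fixed point for any $d\le d_0$.
\end{proposition}

\begin{proposition}[\SYM]\label{Prop_first}
We have $\limsup F(n,d,0)/n\le\max_\cF B$. Under \POS, also $\liminf F(n,d,0)/n\ge f(d)$, and hence $\cM\ne\emptyset$.
\end{proposition}

The next order is governed by local statistics. Call $g$ \emph{local} if it is continuous in $s$, depends only on the first $\ell$ generations $N$ for some $\ell$, and is $O(|N|)$. Call it \emph{simple} if in addition it vanishes for all but finitely many $N$. The functions $g^\ell_\pi$ are local, and simple functions are dense.

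Let $N_i$ consist of the first $\ell$ generations around $x_i$, with their values, in the instance induced on $x_1,\dots,x_i$. Put
$$S_g(G,\sigma)=n^{-1/2}\sum_{i\le n}\big(g(i/n,N_i)-c_i\big).$$
Here $g=0$ if $N_i$ is not a tree. The term $c_i$ is the conditional mean of $g(i/n,N_i)$ in $\G^*$, given the instance and the values on $x_1,\dots,x_{i-1}$. Lemma~\ref{Lem_clt} shows that $S_g(\G^*,\sigma^*)\to\X(g)$. The central step of the paper is the following.

\begin{theorem}[\SYM, \POS]\label{Thm_planted}
Let $d>0$, $t\in\RR$ and $\theta\ge0$. The process $(\X_\pi)_{\pi\in\cM}$ has a continuous version. If $G_\theta$ arises from $G_0=\G^*(n,d+t/\sqrt n,0)$ by adding ${\rm Po}(\theta\sqrt n)$ pins, then
$$\frac{\ln L(G_\theta)-nf(d)}{\sqrt n}\longrightarrow\max_{\pi\in\cM}\Big(\X_\pi+\frac tkH(\pi)+\theta I(\pi)\Big)\qquad\text{in distribution.}$$
The convergence is joint for finitely many $\theta$, together with $S_g(G_0,\sigma^*)\to\X(g)$ for finitely many local $g$. The left side is bounded in $L^2$.
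\end{theorem}

\subsection{Small subgraph conditioning}
Put $\corr(G)=n^{-2}\sum_{x,y}\KL(\mu_{x,y}\|\bar\rho)\in[0,2\ln q]$. By Jensen's inequality its mean in the planted model increases with $d$ and $\eta$. The next proposition transfers information from $\G^*$ to $\GG$ without requiring the two to be contiguous.

\begin{proposition}[\SYM, \BAL]\label{Prop_ssc}
Let $d_n\to d>0$. If $d\ge\dKS$, then $\bar Z(\GG)\to0$ in probability. If $d<\dKS$, suppose that there are events $\cA_n$ and an event $\cA$ determined by $\X$ such that
\begin{enumerate}[(a)]
\item $\pr[\G\in\cA_n]\to1$,
\item $\one_{\cA_n}(\G^*)\to\one_\cA$ in distribution, jointly with $S_g(\G^*,\sigma^*)\to\X(g)$ for local $g$,
\item $\E[\one_{\cA_n}(\G^*)\corr(\G^*)]\to0$.
\end{enumerate}
Then $\bar Z(\G)\to\cW\,\E[\mathsf w\one_\cA\mid\cG]$ and $\bar Z(\GG)\to\cK\,\E[\mathsf w\one_\cA\mid\cG]$ in distribution.
\end{proposition}

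\subsection{Proof of Theorem~\ref{Thm_main}}
Part (ii) is contained in Proposition~\ref{Prop_ssc}.

For (i), choose $d'\in(d,\dc)$. Then $F(n,d',0)=o(n)$, and this remains true for the $n^{1/4}$-pinned model. The derivative \eqref{eqF} is increasing, so it is $o(n)$ at $d_n$. By Lemma~\ref{Lem_pin} the pinned instance of density $d_n$ has $\E H(\pi_G)\to0$. Lemma~\ref{Lem_cav}(iii) and Proposition~\ref{Prop_triv} give $\pi_G\to\pi_0$. Hence $\E\corr\to0$, first with pins and then without. Since $d<\dc\le\dKS$, Proposition~\ref{Prop_ssc} applies with sure events.

We turn to (iii). If $d(k-1)<1$, then $\TT_1$ is finite, so $\cF=\{\pi_0\}$ and $f(d)=0$. Hence $\dc>0$, and $f(\dc)=0$ by continuity. There are densities tending to $\dc$ at which $f>0$. By Propositions~\ref{Prop_first} and~\ref{Prop_triv} they carry maximising fixed points that stay away from $\pi_0$. Passing to a limit shows that $\cM^*$ is non-empty at $\dc$. It is compact by Proposition~\ref{Prop_triv}.

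Let $t$ be finite, so that $d=\dc$. At a cost of $o(1)$ in total variation we may assume $d_n=d+t/\sqrt n$. Put
$$M_\theta=\max_{\pi\in\cM^*}(\X_\pi+tH(\pi)/k+\theta I(\pi)).$$
Let $\mathsf N=\X(\text{degree of }r)$, which is $\cG$-measurable and has variance $d/k$. One more constraint at the root increases the mean of $\cL$ by $H(\pi)$. The Mecke formula therefore gives $\E[\X_\pi\mathsf N]=dH(\pi)/k$. So $\mathsf N$ is independent of the process $\X_\pi-H(\pi)\mathsf N$ and of $\mathsf z$. Consequently $M_0$ has the sign of $\mathsf N+t/k-R$, where $R$ is finite and determined by the part of $\X$ orthogonal to $\mathsf N$. Thus $\pr[M_0=0]=0$. Moreover $\cY_t$ tends to $c_d$ and to $0$ as $\mathsf N+t/k$ tends to $-\infty$ and to $\infty$. This proves the assertion about the support.

By Theorem~\ref{Thm_planted}, $n^{-1/2}\ln L(G_\theta)\to M_\theta^+$. Let $\cA_n=\{\ln L\le\eps_n\sqrt n\}$, where $\eps_n\to0$ slowly enough, and let $\cA=\{M_0<0\}$. Then (b) holds, and (a) follows from Markov's inequality. Given $G_0$, adding $j$ pins increases $\ln L$ on average by $\E_y\KL(\mu_{y_1,\dots,y_j}\|\bar\rho)$. By superadditivity this is at least $\lfloor j/2\rfloor\corr(G_0)$. Since $M_\theta\le M_0+\theta\ln q$,
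$$\limsup\E[\one_{\cA_n}(G_0)\corr(G_0)]\le\frac2\theta\E[\one_\cA M_\theta^+]\le2\ln q\cdot\pr[-\theta\ln q<M_0<0].$$
Letting $\theta\to0$ gives (c), and Proposition~\ref{Prop_ssc} yields the claim.

For $t=-\infty$ we compare with a finite $t'$. By monotonicity $\limsup\E\corr(\G^*)\le2\ln q\cdot\pr[M_0>0]$, with $M_0$ taken at $t'$. This vanishes as $t'\to-\infty$, so Proposition~\ref{Prop_ssc} applies with sure events.

For $t=\infty$, note that by \BAL\ the variable $\bar Z(\G)$ is a supermartingale as constraints are added. Hence $\limsup\E[\bar Z(\G)\wedge1]\le\E\cY_{t'}$ for every finite $t'$, and so $\bar Z(\G)\to0$. Up to $o(1)$ in total variation, $\GG$ is $\G$ conditioned on an event of probability bounded away from zero. Thus $\bar Z(\GG)\to0$ too.\qed

\section{The Bethe functional}

\begin{proof}[Proof of Proposition~\ref{Prop_triv}]
By Jensen's inequality $H(\pi)\ge0$, and equality forces $h\cdot\mu=1$ on the supports of $\hat\pi$ and $\pi$. The support of a fixed point contains $\bar\rho$, so $\bar h=1$. It then contains $h/q$, so $\overline{h^2}=1$. Thus $h\equiv1$ and $\pi=\pi_0$.

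For the second claim put $M(\pi)=\int(\mu-\bar\rho)^{\otimes2}\dd\pi\in\cE$ and $M=M(\pi)$. Expand the product $\Pi$ for $d\hat\pi$ multilinearly in the independent centred vectors $\mu-\bar\rho$. This gives $\Pi=1+\Pi_1+\Pi_2$, where $\Pi_1$ is the linear part. By \SYM, $\bar\Pi_1=0$. Further, $\E\Pi_1^{\otimes2}=q^2d(k-1)\Xi M$ and $\E|\Pi_2|^2=O(|M|^2)$. As $|\Pi-\bar\Pi|\le C\bar\Pi$, dropping the denominator below costs at most $C\,\E[|\Pi-\bar\Pi||\bar\Pi-1|]$. Hence
$$M(\cT(d\hat\pi))=q^{-2}\E\big[(\Pi-\bar\Pi)^{\otimes2}/\bar\Pi\big]=d(k-1)\Xi M+O(|M|^{3/2}).$$
At a fixed point, the inner product with $M$ yields $(1-d_0/\dKS)|M|^2\le C|M|^{5/2}$.
\end{proof}

\begin{lemma}[\POS]\label{Lem_strict}
If $\pi,\pi'\in\cP_*^2$ and $D(\pi',\pi)=0$, then $\cT(c\hat\pi'+\eta)=\cT(c\hat\pi+\eta)$ for all $c\ge0$ and $\eta$. In particular, on $\cF\times\cF$ the function $D$ vanishes only on the diagonal.
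\end{lemma}
\begin{proof}
The function $kD(\,\cdot\,,\pi)$ is $H$ minus its tangent at $\pi$. So $H$ is convex on $\cP_*^2$, and it is affine between $\pi$ and $\pi'$. Each of the tangents at $\pi$ and $\pi'$ is therefore a minorant of $H$ that touches it at both points. An affine minorant that touches at a point lies below the tangent there. Hence the two tangents agree on $\cP^2_*$.

This means that $u(\mu)=\int\Lambda(h\cdot\mu)\dd(\hat\pi-\hat\pi')(h)$ has the same integral against every element of $\cP_*^2$. Testing with $\frac1q\delta_\mu+\frac1q\sum_\omega(1-\mu(\omega))\delta_{\delta_\omega}$ shows that $u$ is affine. By Taylor expansion at $\bar\rho$, the bounded vector $h/\bar h$ has the same moments under $\bar h\,\dd\hat\pi$ as under $\bar h\,\dd\hat\pi'$. So it has the same law, and $\cT(c\hat\pi+\eta)$ depends on $\hat\pi$ only through this law.
\end{proof}

We will use the lemma through the following consequence of compactness. If $K\subset\cF$ is compact, $e$ is continuous on $\cF\times K$ and $e(\pi,\pi)<\eps$ on $K$, then for some $C_\eps$
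\begin{equation}\label{eqComp}
e(\pi',\pi)\le\eps+C_\eps D(\pi',\pi)\qquad(\pi'\in\cF,\ \pi\in K).
\end{equation}

In the setting of Section~\ref{Sec_field}, let $\beta_\ell(\pi,s)$ be the mean conditional variance of $\cL$ given $N$ and the $\pi$-fields. It measures the influence of the messages. The variable $\cL$ is an almost surely continuous function of the fields and messages, and it has bounded moments. So $\beta_\ell$ and $g_\pi^\ell$ are continuous in $\pi\in\cP_*^2$.

\begin{lemma}[\POS]\label{Lem_endo}
Uniformly for $\pi\in\cM$ we have $\|g_\pi-g_\pi^\ell\|^2\le\int_0^1\beta_\ell(\pi,s)\dd s\to0$ as $\ell\to\infty$.
\end{lemma}
\begin{proof}
By the tower property the inequality holds and $\beta_\ell$ decreases in $\ell$. By Dini's theorem it suffices to show $\beta_\ell(\pi,s)\to0$ for fixed $\pi\in\cM$ and $s<1$.

Consider a planted path of $j$ constraints, all of whose variables carry $\pi$-messages. Let $\iota_j$ be the mutual information of the values at its two ends, given the constraints and messages. We claim that
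\begin{equation}\label{eqStab}
(d(k-1))^{j}\iota_{j+1}\le\ln q\qquad(j\ge0).
\end{equation}
Both $B$ and $\pi'\mapsto\cT(d\hat\pi')$ are convergent power series in the total variation norm. Let $A$ be the derivative of the second map at $\pi$. For signed measures $v,w$ with $\int\mu\,\dd v=\int\mu\,\dd w=0$ put $Q(v,w)=H(v,w,\pi,\dots,\pi)$. Since $H$ is convex, $Q$ is positive semidefinite. By \eqref{eqV},
$$B'(\pi')v=d(k-1)H(\cT(d\hat\pi')-\pi',v,\pi',\dots,\pi').$$
So $B'(\pi)=0$ and $B''(\pi)(v,w)=d(k-1)Q(Av-v,w)$. In particular $A$ is symmetric with respect to $Q$.

Let $\pi_1$ be uniform on the vertices of the simplex, and put $v=\pi_1-\pi$. Applying the fixed point map $j$ times to $\pi+\eps v$ gives a smooth curve in $\cP_*^2$ with tangent $A^jv$. Convex combinations of these curves stay in $\cP_*^2$, on which $\pi$ maximises $B$. Hence
\begin{equation}\label{eqSecond}
Q\big((A-1)p(A)v,\,p(A)v\big)\le0\qquad\text{for every polynomial $p$ with non-negative coefficients.}
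\end{equation}
Put $b_j=Q(A^jv,v)$. The operator $A/(d(k-1))$ moves the law of a posterior one step along the path. Also, $H$ is the relative entropy of the joint law of the messages around a planted constraint with respect to the product of their laws. So the chain rule gives $b_j=(d(k-1))^j\iota_{j+1}\in[0,C^{j+1}]$.

The matrix $(b_{i+j})$ is positive semidefinite. Hence $b_j=\int x^j\dd\nu$ for a measure $\nu$ on some interval $[-R,R]$. Taking $p=(x+R)^m$ in \eqref{eqSecond} and letting $m\to\infty$ shows that $\nu$ has no mass above $1$. Since its odd moments are non-negative, it has none below $-1$ either. Thus $b_j\le b_0\le\ln q$, which is \eqref{eqStab}.

Now consider the marginal of the root in $N^+$ as a function of the messages. If the value of a variable $y$ of generation $\ell$ is revealed, the marginal no longer depends on the message at $y$. By Efron--Stein, its conditional variance is at most the sum over $y$ of the mean squared change caused by revealing $y$. The expected number of such $y$ is $(d(k-1)s^{k-1})^\ell$. Seen from a typical $y$, whatever hangs off the path to the root amounts to independent $\pi$-messages, because $\pi\in\cF$. By Pinsker's inequality and \eqref{eqStab}, the mean conditional variance is at most $2(d(k-1)s^{k-1})^\ell\iota_\ell\le Cs^\ell$.

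Apply this to the subtrees below the root. The variable $\cL$ is an almost surely continuous function of their root marginals and of the constraints and fields at $r$. The joint law of these does not depend on $\ell$. Hence $\beta_\ell(\pi,s)\to0$.
\end{proof}

\section{The planted model}
We prove Proposition~\ref{Prop_first} and Theorem~\ref{Thm_planted}. The idea is to single out one maximiser $\pi$ by trading $T\sqrt n$ constraints for $\pi$-fields. By \eqref{eqD} this leaves the free energy of the state $\pi$ unchanged and lowers that of every other state.

Fix $d>0$. A \emph{parameter} is a triple $v=(\tau,\theta,u)$, where $\tau\in\RR$, $\theta\ge0$ and $u$ is a finitely supported measure on $\cF$. Put $\eta_v=\theta\eta_{\rm pin}+\int\hat\pi\,\dd u(\pi)$. Let $G(v)$ be the $n^{1/4}$-pinned instance $\G^*(n,d+\tau/\sqrt n,\eta_v/\sqrt n)$. By \eqref{eqMom} the extra pins change $\ln L$ by only $O(n^{1/4})$ in $L^2$. We couple these instances by using one $\sigma^*$ and, for each type of factor, one Poisson process that grows with its intensity. Define
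$$\Gamma^{(n)}(v)=\frac{\ln L(G(v))-nf(d)}{\sqrt n}-\frac{k-1}k\int H\,\dd u,\qquad a(\pi',v)=\frac\tau kH(\pi')+\eta_v[\pi']-\frac{k-1}k\int H\,\dd u.$$
Then $a$ is linear in $v$, and for $e_\pi=(-1,0,\delta_\pi)$ we have $a(\pi',e_\pi)=-D(\pi',\pi)$.

\subsection{The mean}
\begin{lemma}[\POS]\label{Lem_mean}
Let $\Theta\ge1$ and $v'=v+(0,\theta',0)$, where $\theta'$ is uniform on $[\Theta,2\Theta]$. For every $\eps>0$,
\begin{align*}
\limsup\E\Gamma^{(n)}(v')&\le\E\max_{\pi'\in\cM}\big[a(\pi',v')+C_\eps D(\pi',\pi)\big]+\eps+C/\Theta&&(\pi\in\cF),\\
\liminf\E\Gamma^{(n)}(v')&\ge\E a(\pi,v')-C/\Theta&&(\pi\in\cM).
\end{align*}
The constants $C$ and $C_\eps$ do not depend on $v$, $\pi$ or $\Theta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem_mean} and Proposition~\ref{Prop_first}]
Put $d_n=d+\tau/\sqrt n$, $\eta_n=\eta_{v'}/\sqrt n$ and $b(\pi')=\tau H(\pi')/k+\eta_{v'}[\pi']$. Let $F_n$ be $F(n,d_n,\eta_n)$ averaged over $\theta'$. In this proof, $r_n$ denotes any term that is at most $(C/\Theta+o(1))/\sqrt n$ in absolute value.

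\emph{Upper bound.} Deleting $x_{n+1}$ from the instance of size $n+1$ leaves $G=\G^*(n,d',\eta_{n+1})$, where $d'=d_{n+1}(n/(n+1))^{k-1}$. We have $d_n-d'=(k-1)d_n/n+\tau/(2n^{3/2})+O(n^{-2})>0$. The derivatives \eqref{eqF} are increasing, so Lemma~\ref{Lem_pin} gives
\begin{equation}\label{eqEdge}
F_n-\E\ln L(G)\ge\E\Big[\frac{(k-1)d_n}kH(\pi_G)+\frac{b(\pi_G)}{2\sqrt n}\Big]+r_n.
\end{equation}

Next attach $x_{n+1}$. Constraints that contain it twice contribute $O(1/n)$. Draw its other factors from the untilted intensities, and let $\Pi(\omega,\sigma)$ be their product when $x_{n+1}$ has value $\omega$. Then
$$F_{n+1}-\E\ln L(G)=\E\Lambda(z)+O(1/n),\qquad z=\frac1q\sum_\omega\bck{\Pi(\omega,\sigma)e^{-c_\omega(\sigma)}},\qquad c_\omega(\sigma)=d'\big(\E\PSI(\omega,\rho_\sigma,\dots,\rho_\sigma)-1\big).$$
Here $c_\omega$ is linear in $\rho_\sigma-\bar\rho$ up to a quadratic error. Let $z_0$ be $z$ without the exponential. Then $\Lambda(z)-\Lambda(z_0)-(1+\ln z_0)(z-z_0)$ lies between $0$ and $(z-z_0)^2/z_0$. By Cauchy--Schwarz the latter has mean $O(1/n)$.

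In $\E[(1+\ln z_0)(z-z_0)]$ we may replace the sample $\sigma$ in $z-z_0$ by $\sigma^*$. By Lemma~\ref{Lem_cav}, the mean of $(1+\ln z_0)\Pi(\omega,\sigma^*)$ given $(G,\sigma^*)$ is a continuous function of $\pi_G^\circ$, up to $o(1)$ in $L^2$. So this term is $\E[\lambda(\pi_G^\circ)\cdot\delta]+o(n^{-1/2})$ for a continuous $\lambda$. Finally, Lemma~\ref{Lem_pin}, summed over the Poisson number of factors, gives $\E\Lambda(z_0)=\E V(d'\hat\pi_G+\eta_{n+1})+r_n$.

Subtract \eqref{eqEdge}, apply \eqref{eqTilt}, and expand $V$ by \eqref{eqV}. By Lemma~\ref{Lem_cav}(iii), $\cT(d\hat\pi_G^\circ)$ is within $o(1)$ of $\pi_G^\circ$. With a new continuous $\lambda$ that depends only on $P$ and $d$, we obtain
\begin{equation}\label{eqASS}
F_{n+1}-F_n\le\E\Big[B(\pi_G^\circ)+\frac{b(\pi_G^\circ)}{2\sqrt n}+\lambda(\pi_G^\circ)\cdot\delta\Big]+r_n.
\end{equation}
The distance from $\pi_G^\circ$ to $\cF$ vanishes in probability. This proves the first part of Proposition~\ref{Prop_first}, without \POS.

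Under \POS, \eqref{eqLin} and \eqref{eqComp} bound the mean of the $\lambda$-term by $(\eps+C_\eps\E D(\pi_G^\circ,\pi)+o(1))/(2\sqrt n)$. Now $\sqrt n(B-f(d))$ is non-positive, and it tends to $-\infty$ uniformly near every compact subset of $\cF\setminus\cM$. Therefore
$$\limsup2\sqrt n\,(F_{n+1}-F_n-f(d))\le\E\max_{\pi'\in\cM}[b(\pi')+C_\eps D(\pi',\pi)]+\eps+C/\Theta.$$
Summing over $n$ gives the upper bound.

\emph{Lower bound.} Let $\pi\in\cP_*^2$ and $G=\G^*(n,sd_n,(1-s)d_n\hat\pi+\eta_n)$. At $s=0$ the variables are independent and $\E\ln L=n\E V(d_n\hat\pi+\eta_n)$. Integrating \eqref{eqF} over $s$ and using Lemma~\ref{Lem_pin}, we get
$$\frac{F_n}n=\E V(d_n\hat\pi+\eta_n)-\frac{(k-1)d_n}kH(\pi)+d_n\int_0^1\E D(\pi_G,\pi)\,\dd s+r_n.$$
By \eqref{eqD} and \eqref{eqTilt}, $\E D(\pi_G,\pi)\ge-C/\sqrt n$. This completes the proof of Proposition~\ref{Prop_first}.

If $\pi\in\cM$, then by \eqref{eqV} the first two terms equal $f(d)+\E b(\pi)/\sqrt n+O(1/n)$. The state $\pi^\circ_G$ approaches the set of solutions of $\pi'=\cT(sd\hat\pi'+(1-s)d\hat\pi)$. By Lemma~\ref{Lem_strict}, $\pi$ is the only solution with $D(\pi',\pi)=0$. So \eqref{eqTilt}, \eqref{eqLin} and compactness give, for fixed $s$ and $\eps$,
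$$\E D(\pi_G,\pi)\ge(1-C_{\eps,s}n^{-1/2})\,\E D(\pi_G^\circ,\pi)-(\eps+o(1))n^{-1/2}\ge-(\eps+o(1))n^{-1/2}.$$
Fatou's lemma finishes the proof.
\end{proof}

\subsection{The limiting free energy}
We assume \POS\ for the rest of the section.

\begin{lemma}\label{Lem_incr}
For parameters $v,v'$ and $v_s=v+s(v'-v)$,
$$\Gamma^{(n)}(v')-\Gamma^{(n)}(v)-\int_0^1a(\pi_{G(v_s)},v'-v)\,\dd s\to0\qquad\text{in }L^1.$$
\end{lemma}
\begin{proof}
Given $\sigma^*$, the instance $G(v_s)$ is a Markov process in $s$. For each type of factor, either new factors are born or the present ones die at a common rate. The expected number of jumps is $O(\sqrt n)$. By \eqref{eqMom}, the increment of $\ln L$ therefore differs from its compensator by $O(n^{1/4})$ in $L^2$. Between jumps the derivative of $\ln L$ is $O(\sqrt n)\bck{\phi(\rho_\sigma)-1}$, which is negligible.

Let $\ell_c(G)$ be the change of $\ln L$ when the factor $c$ is added. Let $J$ be $H$, $I$ or $\hat\pi[\,\cdot\,]$, according to the type of $c$. By Lemma~\ref{Lem_cav}, the mean of $\ell_c(G)-J(\pi_G)$ over a planted $c$, given $(G,\sigma^*)$, tends to zero in $L^2$. This identifies the compensator of the births.

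For the deaths we need the same for the average of $\ell_c(G-c)-J(\pi_G)$ over the present factors. By the Mecke formula its second moment is, up to $o(1)$,
$$\E\big[(\ell_c(G+c')-J(\pi_{G+c+c'}))\,(\ell_{c'}(G+c)-J(\pi_{G+c+c'}))\big],$$
where $c,c'$ are planted independently. By Lemma~\ref{Lem_cav}(ii) we may replace each instance in this expression by $G$. It then tends to zero by the statement for births.
\end{proof}

Let $\mathfrak F_i$ be generated by $\vartheta$, the planted values of $x_1,\dots,x_i$, and all factors on these variables. Put $\E_i=\E[\,\cdot\mid\mathfrak F_i]$. For a function $Y$ of the instances, let $Y^{-i}$ be its value when $x_i$ and its factors are deleted. Then $\E_iY^{-i}=\E_{i-1}Y^{-i}$, so
\begin{equation}\label{eqDoob}
Y-\E_0Y=\sum_i(\E_i-\E_{i-1})(Y-Y^{-i}).
\end{equation}
With \eqref{eqMom} this gives $\limsup\Var\Gamma^{(n)}(v)\le C$ for all $v$. The means are bounded by Lemmas~\ref{Lem_mean} and~\ref{Lem_incr}.

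The parameters form a separable space under the seminorm $\max_\cF|a(\,\cdot\,,v)|$. By Lemmas~\ref{Lem_incr} and~\ref{Lem_cav}(iii), every subsequence therefore has a further subsequence along which $(\Gamma^{(n)},S)$ converges in finite-dimensional distributions. The limit $(\Gamma,\X)$ has a version with
\begin{equation}\label{eqLip}
\Gamma(v')-\Gamma(v)\le\max_{\pi\in\cF}a(\pi,v'-v)\qquad\text{for all }v,v'.
\end{equation}
Means, and averages along segments, converge too. We fix such a limit and identify it.

Let $v_0=(t,\theta,0)$. For $\pi\in\cF$ and $T\ge1$ put
$$\Gamma_T(\pi)=\Gamma(v_0+Te_\pi),\qquad\bar\Gamma_T=\frac1T\int_T^{2T}\Gamma_{T'}\,\dd T',\qquad\Delta_T=\frac{\Gamma_T-\Gamma_{2T}}T.$$
By \eqref{eqLip}, $\Gamma_T\le\Gamma(v_0)$ is continuous in $\pi$ and decreases in $T$, and $0\le\Delta_T\le C$. So $\Gamma_\infty=\lim\Gamma_T$ is upper semicontinuous. By Lemma~\ref{Lem_incr},
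\begin{equation}\label{eqSlope}
\frac1T\int_T^{2T}D(\pi_{G(v_0+T'e_\pi)},\pi)\,\dd T'\longrightarrow\Delta_T(\pi),\qquad\text{jointly with the other limits.}
\end{equation}

\begin{lemma}\label{Lem_select}
Almost surely $\max_{\cF}\Gamma_T=\Gamma(v_0)$ for all $T$.
\end{lemma}
\begin{proof}
Let $R,\eps>0$. Choose $\pi_1,\dots,\pi_m\in\cF$ such that $\min_jD(\pi',\pi_j)<\eps/R$ for all $\pi'\in\cF$. Let $\gamma(\tau,u_1,\dots,u_m)=\Gamma(\tau,\theta,\sum_ju_j\delta_{\pi_j})$, which is a Lipschitz function. Let $\nabla a(\pi')$ be the gradient of $a(\pi',\,\cdot\,)$ in these coordinates. We first establish two almost sure properties of $\gamma$.

\emph{It is convex in each coordinate.} Let $O_1,O_2$ be the batches of factors that two equal consecutive steps in one coordinate add to an instance $G$. They are i.i.d.\ given $(G,\sigma^*)$. By the Poincar\'e inequality for Poisson processes and \eqref{eqMom}, $\ln L(G+O_1)-\ln L(G+O_2)$ is $O(n^{1/4})$ in $L^2$. So the second difference of $\ln L$ is, up to $o(\sqrt n)$, the logarithm of
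$$\frac{L(G+O_1+O_2)\,L(G)}{L(G+O_1)\,L(G+O_2)}.$$
Given $G$, this is the density of $(O_1,O_2)$ with respect to the product of its marginals. Its reciprocal has mean at most one. By Markov's inequality the second difference of $\gamma$ is non-negative.

\emph{Almost everywhere, $\nabla\gamma\in\nabla a(\cF)$.} Along a coordinate direction $e$ the marginal $\mu_x$ is a martingale. So its mean squared change between $v$ and $v+se$ is the increment of the bounded monotone function $\E|\mu_x|^2$. The integral of this increment over $v$ in a box is $O(s)$, uniformly in $n$. Thus the state changes little along most short steps. By Lemmas~\ref{Lem_incr} and~\ref{Lem_cav}(iii), the vector of difference quotients of $\gamma$ at scale $s$ has a mean integrated distance from $\nabla a(\cF)$ that vanishes as $s\to0$.

Now let $\kappa>0$ and $|u|=\sum u_j$. Over $\tau\in\RR$ and $u\ge0$ with $|u|\le R$, maximise
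$$\gamma(\tau,u)+\frac\eps R|u|+\kappa\sum_j\sqrt{u_j}-\frac{(\tau+|u|-t)^2}\kappa.$$
Suppose that a maximiser $v$ has $|u|<R$. The square roots force all $u_j>0$. So a smooth function touches $\gamma$ from above at the interior point $v$. Its gradient $p$ satisfies $p_j-p_\tau<-\eps/R$ for all $j$.

Consider the functions $w\mapsto(\gamma(v+sw)-\gamma(v))/s-p\cdot w$. They vanish at $0$, are convex in each coordinate, and are at most $o(1)$ locally uniformly as $s\to0$. Their average over all sign changes of $w$ is non-negative, so they tend to zero locally uniformly. By convexity their partial derivatives do too. Hence $p=\nabla a(\pi')$ for some $\pi'\in\cF$. But then $D(\pi',\pi_j)=p_\tau-p_j>\eps/R$ for all $j$, which is a contradiction.

So $|u|=R$ at every maximiser. Letting $\kappa\to0$, we find a measure $u$ of mass $R$ with $\Gamma(v_0+\int e_\pi\dd u)\ge\Gamma(v_0)-\eps$.

Partition $\cF$ into $J$ cells on each of which $\pi\mapsto D(\,\cdot\,,\pi)$ varies by at most $\eps/T$ in the supremum norm. Apply the above with $R=JT$. Some measure $u'\le u$ of mass $T$ is supported in a single cell. For $\pi$ in this cell, \eqref{eqLip} gives
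$$\Gamma_T(\pi)\ge\Gamma\Big(v_0+\int e_{\pi'}\dd u'\Big)-\eps\ge\Gamma\Big(v_0+\int e_{\pi'}\dd u\Big)-\eps\ge\Gamma(v_0)-2\eps.$$
Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

\subsection{The fluctuations}
\begin{lemma}\label{Lem_var}
For every $\eps>0$ there is $C_\eps$ such that for all $T,T'\ge1$, all $\pi\in\cM$ and all non-empty $U\subset\cM$,
$$\Var(\bar\Gamma_T(\pi)-\X_\pi)\le\eps+C_\eps\E\Delta_T(\pi),\qquad\Var\sup_U(\bar\Gamma_T-\bar\Gamma_{T'})\le\eps+C_\eps\E\sup_\cM(\Delta_T+\Delta_{T'}).$$
\end{lemma}
\begin{proof}
Fix $\ell$, and let $i/n\to s\in(0,1)$. Let $\cL_i(v)$ be the decrease of $\ln L(G(v))$ when $x_i$ is deleted. Call the variables of $N_i$ before generation $\ell$ \emph{inner}. Call a constraint \emph{late} if it contains an inner variable and some $x_j$ with $j>i$. Let $\mathfrak C_i\supset\mathfrak F_i$ be generated by everything except the late constraints. With high probability the inner variables carry no fields and have the same constraints in $G(v)$ as in $G_0$.

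Delete the inner variables and call the rest the cavity instance. Breadth-first exploration gives the following description, up to $o(1)$ in total variation.
\begin{itemize}
\item $N_i$ is distributed as the first $\ell$ generations of $\TT_s$.
\item The cavity instance is an independent planted instance.
\item Each inner variable has ${\rm Po}(d-ds^{k-1})$ late constraints.
\item The other variables of the late constraints, and those of generation $\ell$, are random variables of the cavity instance with the appropriate planted values.
\end{itemize}
By exchangeability it does not matter whether these last variables are drawn from before or after $x_i$.

We apply Lemma~\ref{Lem_cav} to the cavity instance. Its state, and its values of $\Gamma^{(n)}$, agree with those of the full instance up to $o(1)$. Put $\pi'=\pi^\circ_{G(v)}$. Up to $o(1)$, the variable $\cL_i(v)$ is the variable $\cL$ of Section~\ref{Sec_field}, formed with $\pi'$-messages and with $\pi'$-fields supplied by the late constraints. Conditioning on $\mathfrak C_i$ averages over these fields. Given $N_i$, the fields and messages are independent. So, given the cavity instance, $\E[\cL_i(v)\mid\mathfrak C_i]$ has mean squared distance at most $\beta_\ell(\pi',s)+o(1)$ from $g^\ell_{\pi'}(s,N_i)$.

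The function $e(\pi',\pi)=2\int\beta_\ell(\pi',s)\dd s+2\|g_{\pi'}^\ell-g_\pi^\ell\|^2$ is continuous. By Lemma~\ref{Lem_endo} we can choose $\ell$ so that \eqref{eqComp} applies to it with $K=\cM$. Let $w\in[0,1]$ be a Lipschitz function of finitely many values or averages of $\Gamma^{(n)}$. Then for $\pi\in\cM$,
\begin{equation}\label{eqLocal}
\frac1n\sum_i\E\Big[w\,\big(\E[\cL_i(v)\mid\mathfrak C_i]-g_\pi^\ell(i/n,N_i)\big)^2\Big]\le\E\big[w\,(\eps+C_\eps D(\pi_{G(v)},\pi))\big]+o(1).
\end{equation}

Let $\bar\Gamma_T^{(n)}(\pi)$ and $\bar\cL_{i,T}(\pi)$ be the averages of $\Gamma^{(n)}$ and $\cL_i$ over the segment that defines $\bar\Gamma_T(\pi)$. Put $g=g^\ell_\pi$. The increments of $S_g$ are $n^{-1/2}(\E_i-\E_{i-1})g(i/n,N_i)$. So \eqref{eqDoob} and Jensen's inequality give
$$\Var(\bar\Gamma_T^{(n)}(\pi)-S_g)\le\frac1n\sum_i\E\big(\E[\bar\cL_{i,T}(\pi)\mid\mathfrak C_i]-g(i/n,N_i)\big)^2+o(1).$$
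The first claim now follows from \eqref{eqLocal}, \eqref{eqSlope} and Lemma~\ref{Lem_endo}, after renaming $\eps$.

For the second claim we may assume by continuity that $U$ is finite. For $K>0$ put
$$Y=\frac1K\ln\sum_{\pi\in U}\exp\big(K(\bar\Gamma^{(n)}_T(\pi)-\bar\Gamma^{(n)}_{T'}(\pi))\big).$$
Its partial derivatives $w_\pi$ are non-negative, sum to one, and are $\mathfrak C_i$-measurable up to $o(1)$. By Taylor's formula,
$$\sqrt n(Y-Y^{-i})=\sum_{\pi\in U}w_\pi\big(\bar\cL_{i,T}(\pi)-\bar\cL_{i,T'}(\pi)\big)+o(1)\qquad\text{in }L^2.$$
Condition on $\mathfrak C_i$, subtract $g_\pi^\ell(i/n,N_i)$ from both terms in each bracket, and apply Jensen's inequality with the weights $w_\pi$. Then \eqref{eqDoob}, \eqref{eqLocal} and \eqref{eqSlope} give
$$\limsup\Var Y\le4\eps+2C_\eps\E\max_U(\Delta_T+\Delta_{T'}).$$
The constants depend on neither $K$ nor $U$. Let $n\to\infty$ and then $K\to\infty$.
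\end{proof}

\subsection{Proof of Theorem~\ref{Thm_planted}}\label{Sec_finish}
Put $c(\pi)=a(\pi,v_0)=tH(\pi)/k+\theta I(\pi)$. We must show that $\Gamma(v_0)=\max_\cM(\X_\pi+c(\pi))$.

\emph{Step 1: $\Gamma(v_0)=\max_\cM\Gamma_\infty$.} Let $\pi\in\cF\setminus\cM$. Then $\delta=\min_\cM D(\,\cdot\,,\pi)>0$. Lemma~\ref{Lem_mean} and \eqref{eqLip} give $\E\Gamma_T(\pi)\le-\delta T+O(1)$. The variance is bounded, so $\limsup\Gamma_T(\pi)/T\le-\delta$ almost surely. By \eqref{eqLip}, $\Gamma_\infty=-\infty$ on a deterministic neighbourhood of $\pi$. Countably many such neighbourhoods cover $\cF\setminus\cM$. By Lemma~\ref{Lem_select}, the compact sets $\{\Gamma_T=\Gamma(v_0)\}$ are non-empty and decrease in $T$. They have a common point, and it lies in $\cM$.

\emph{Step 2: for each $\pi\in\cM$, almost surely $\Gamma_\infty(\pi)=\X_\pi+c(\pi)$.} By Lemma~\ref{Lem_mean} and \eqref{eqLip}, $\E\Gamma_T(\pi)$ is bounded below. Hence $\Gamma_T(\pi)\to\Gamma_\infty(\pi)$ in $L^1$ and $\E\Delta_T(\pi)\to0$. By Lemma~\ref{Lem_var}, $\Gamma_\infty(\pi)-\X_\pi$ is a constant $m(\theta)$.

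By Lemma~\ref{Lem_incr}, the increments of $\E\bar\Gamma_T(\pi)$ in $\theta$ are limits of integrals of $\E I(\pi_G)$. By \eqref{eqComp}, $|I(\pi')-I(\pi)|\le\eps+C_\eps D(\pi',\pi)$ on $\cF$. Since $\E\Delta_T(\pi)\to0$ for every $\theta$, \eqref{eqSlope} yields $m(\theta)=m(0)+\theta I(\pi)$.

Now apply Lemma~\ref{Lem_mean} to $v=(t,0,0)+Te_\pi$ and let $T\to\infty$. By Lemma~\ref{Lem_strict} the maximum in the upper bound tends to $a(\pi,v')$. So $|m(0)-tH(\pi)/k|\le\eps+C/\Theta$ for all $\eps$ and $\Theta$, which gives $m(\theta)=c(\pi)$.

\emph{Step 3: $\Gamma_\infty$ is continuous on $\cM$.} This is needed because $\cM$ might be uncountable. Let $\cM_0\subset\cM$ be countable and dense. By Step 2, $\X_\pi$ is almost surely bounded above on $\cM_0$. By symmetry it is also bounded below. By upper semicontinuity, for every relatively open $U\subset\cM$,
\begin{equation}\label{eqInf}
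\inf_U(\Gamma_\infty-c)=\inf_{\pi\in U\cap\cM_0}\X_\pi>-\infty.
\end{equation}
So $\sup_\cM\Delta_T\le(\Gamma(v_0)-\inf_\cM\Gamma_\infty)/T\to0$, and by bounded convergence this also holds in mean. Let $T'\to\infty$ and then $T\to\infty$ in Lemma~\ref{Lem_var}. We find that
$$R(U)=\lim_{T\to\infty}\sup_U(\bar\Gamma_T-\Gamma_\infty)$$
has variance zero and is therefore constant. By \eqref{eqInf} and the symmetry of $\X$, for every $T$,
$$R(U)\le\E\sup_U(\bar\Gamma_T-c)+\E\sup_{\pi\in U\cap\cM_0}\X_\pi\le2\,\E\sup_U(\bar\Gamma_T-c).$$
Let $\pi\in\cM$ and $\eps>0$. Step 2 provides $T$ with $\E\bar\Gamma_T(\pi)-c(\pi)<\eps$. Then \eqref{eqLip} provides a neighbourhood $U$ of $\pi$ with $R(U)<4\eps$. Finitely many such sets cover $\cM$, and $R(U\cup U')=\max\{R(U),R(U')\}$. Hence $R(\cM)=0$. Thus $\bar\Gamma_T\to\Gamma_\infty$ uniformly on $\cM$, and $\Gamma_\infty-c$ is a continuous version of $\X_\pi$.

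Together the three steps identify $\Gamma(v_0)$ as the same function of $\X$ along every subsequence.\qed

\section{Small subgraph conditioning}

\subsection{Local statistics and cycles}
For $j\in\{0,1,2\}$ let $\pr_j$ be the following model. Draw $j$ independent uniform assignments $\sigma^1,\dots,\sigma^j$, and multiply the intensity of each constraint by $\prod_{l\le j}\psi(\sigma^l(\partial a))$. Thus $\pr_0$ is the law of $\G$ and $\pr_1$ that of $\G^*$.

For a simple $g$, let $\bar g$ be its conditional mean given the tree without its values. Define $\bar S_{\bar g}(G)$ like $S_{\bar g}$, but with the conditional means taken under $\pr_0$. The \emph{weight} of a cycle through $\ell$ constraints is the trace of the product of their matrices $\Phi_\psi$. Here the arguments of each $\psi$ are permuted so that the cycle uses the first two.

\begin{lemma}[\SYM]\label{Lem_clt}
Let $d_n\to d$. The following limits hold jointly for finitely many simple $g$.
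\begin{enumerate}[(i)]
\item Under $\pr_0$ and $\pr_1$ we have $\bar S_{\bar g}\to\X(\bar g)$. Under $\pr_1$ also $S_g(G,\sigma^1)\to\X(g)$, even for local $g$.
\item The weights of the cycles of lengths $\ell=1,2,\dots$ converge to Poisson processes that are independent of each other and of the limits in (i). Their intensities are $\kappa_\ell\pr[w_\ell\in\dd w]$ under $\pr_0$ and $\kappa_\ell w\,\pr[w_\ell\in\dd w]$ under $\pr_1$.
\item Under $\pr_2$, the statistics $S_g(G,\sigma^1)$ and $S_g(G,\sigma^2)$ converge to copies of $\X(g)$ that are conditionally independent given $\cG$. Let $\rho$ be the empirical law of the pairs $(\sigma^1(x),\sigma^2(x))$. The projection $\zeta$ of $q\sqrt n(\rho-\bar\rho)$ onto $\cE$ converges to an independent standard Gaussian.
\end{enumerate}
\end{lemma}
\begin{proof}
Under $\pr_j$ the neighbourhood $N_{sn}$ converges to $\TT_s$ with $j$ conditionally independent assignments. The number of variables with a given finite neighbourhood has variance $O(n)$, and its mean is within $O(1)$ of the value computed from the tree of density $d_n$. So the martingale central limit theorem applies to the sums centred by their conditional means under $\pr_j$ itself. The limiting covariances are the integrated covariances on the tree. These are the asserted ones. In particular $\zeta$ is uncorrelated with the other statistics, because the root value of either assignment is uniform given the tree and the other assignment.

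We need to justify the change of centring. Let $j\le1$ and let $g$ depend on $j$ assignments. We claim that its conditional means under $\pr_j$ and $\pr_{j+1}$ differ by $O(1/n)$ in $L^1(\pr_{j+1})$.

Classify $x_1,\dots,x_{i-1}$ by their neighbourhoods of $\ell-1$ generations, together with the first $j$ assignments. For a class $Y$ let $n\nu_Y(\omega)$ count its members with $\sigma^{j+1}=\omega$. Only finitely many classes matter to $g$; we merge the others according to the first $j$ values at their root. Then $\nu_Y=|\nu_Y|\bar\rho+\delta_Y$, where $|\nu_Y|$ is the total mass, $\delta_Y\perp\one$ and $\E|\delta_Y|^2=O(1/n)$.

Repeated variables and overlapping neighbourhoods contribute $O(1/n)$ in mean. Apart from these, the conditional probability of a given $N_i$ is the average over $\omega=\sigma^{j+1}(x_i)$ of a product of Poisson probabilities. This product is a smooth function of the numbers $\psi(\omega,\nu_{Y_2},\dots,\nu_{Y_k})$. Setting all $\delta_Y=0$ gives the probability under $\pr_j$. The terms linear in the $\delta_Y$ are multiples of $\psi(\omega,\bar\rho,\dots,\delta_Y,\dots,\bar\rho)$, with coefficients that do not depend on $\omega$. By \SYM\ they vanish on averaging over $\omega$. The remainder is $O(\sum_Y|\delta_Y|^2)$, which proves the claim.

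Under $\pr_1$ we have $\limsup\E(S_g-S_{g'})^2\le\|g-g'\|^2$. This extends (i) to local $g$.

For (ii), use the Mecke formula to compute the factorial moments of the cycle counts, multiplied by a bounded Lipschitz function of the statistics. Overlapping cycles contribute $o(1)$. Disjoint cycles give the stated intensities, since averaging the planted factor over the values on a cycle produces its weight. Inserting finitely many cycles and prescribing their values changes $O(1)$ of the $N_i$, and changes each $c_i$ by $O(1/n)$, in mean. So the statistics change by $o(1)$, and the moments factorise.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_ssc}}
Up to $o(1)$ in total variation, $\GG$ is $\G$ conditioned on having no cycle of length one, and none of length two if $k=2$. This event has a positive limiting probability. So it suffices to treat $\G$, jointly with its cycles.

By Lemma~\ref{Lem_clt}(ii), $\cW_j$ is the likelihood ratio of the two limiting laws of the cycles of length at most $j$. Further, $\E(w_\ell-1)^2=\tr(\Xi|_\cE)^\ell$. These traces are non-negative, so the largest eigenvalue of $\Xi|_\cE$ is its spectral radius.

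If $d\ge\dKS$, then $\sum\kappa_\ell\E(w_\ell-1)^2=\infty$. As $0\le w_\ell\le q$, also $\sum\kappa_\ell\E(\sqrt{w_\ell}-1)^2=\infty$. By Kakutani's theorem the two limiting laws are singular. So there are events with $\pr_0[\cA_n]\to1$ and $\pr_1[\cA_n]\to0$. Since $\bar Z\le L$, we get $\E_0[\bar Z\one_{\cA_n}]\to0$, as required. Here and below $\E_j$ is the expectation under $\pr_j$.

Now let $d<\dKS$. Then
\begin{equation}\label{eqW2}
\E\cW^2=\exp\sum_\ell\kappa_\ell\E(w_\ell-1)^2=\det(1-d(k-1)\Xi|_\cE)^{-1/2}<\infty.
\end{equation}
Let $\rho$ be the overlap of two posterior samples. Pinsker's inequality gives
$$\bck{\|\rho-\bar\rho\|_2^2}=n^{-2}\sum_{x,y}\bck{\one\{\sigma(x)=\sigma(y)\}}^2-q^{-2}\le C\sqrt{\corr(G)}.$$
By (c) there are $\eps_n\to0$ and $\cA_n'\subset\cA_n$ such that $\pr_1[\cA_n\setminus\cA_n']\to0$ and $\bck{\one\{|\rho-\bar\rho|>\eps_n\}}\le\eps_n$ on $\cA_n'$. By (a) and $\bar Z\le L$, we have $\bar Z-\bar Z\one_{\cA_n'}\to0$ in $\pr_0$-probability.

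Let $\delta>0$. Choose $j$ and $K\ge1$ such that $\cW'=\cW_j\wedge K$ satisfies $\E(\cW-\cW')^2<\delta^2$. Let $\cW'(G)$ be the same function of the cycles of $G$. Next choose a finite vector $g$ of simple functions and a continuous $\varphi$ with values in $[0,1]$ such that
\begin{equation}\label{eqApprox}
\E|\mathsf w\one_\cA-\varphi(\X(g))|<\delta^2/K.
\end{equation}
Since $\X(g-\bar g)$ is independent of $\cG$, we have $\E[\varphi(\X(g))\mid\cG]=\bar\varphi(\X(\bar g))$ for a continuous $\bar\varphi$. Let $m=\E\bar\varphi(\X(\bar g))^2$, and define
$$Y=\one_{\cA_n'}\,q^{-n}\sum_\sigma L_\sigma(G)\,\varphi(S_g(G,\sigma)),\qquad Y'=\cW'(G)\,\bar\varphi(\bar S_{\bar g}(G)).$$
The sum that defines $\bar Z\one_{\cA_n'}$ has the same form as $Y$, with $\exp(\frac{d_nn}k(\phi(\rho_\sigma)-1))\le1$ in place of $\varphi$. Under $\pr_1$ this exponential converges to $\mathsf w$, by Taylor expansion. So (b) and \eqref{eqApprox} give $\limsup\E_0|\bar Z\one_{\cA_n'}-Y|\le\delta^2$.

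It remains to compare $Y$ with $Y'$. By Lemma~\ref{Lem_clt}(i) and (ii), $\E_0Y'^2\to m\,\E\cW'^2$. Also $\E_0[YY']=\E_1[\one_{\cA_n'}\varphi(S_g)Y']$. By (b) and \eqref{eqApprox}, dropping the indicator costs at most $\delta^2+o(1)$. Hence $\liminf\E_0[YY']\ge m\,\E[\cW\cW']-\delta^2$.

For $\E_0Y^2$, note that $L_{\sigma^1}L_{\sigma^2}\dd\pr_0=\exp(\frac{d_nn}k\chi(\rho))\,\dd\pr_2[\,\cdot\mid\sigma^1,\sigma^2]$, where
$$\chi(\rho)=\sum_{\tau,\tau'\in\Omega^k}\E[(\PSI(\tau)-1)(\PSI(\tau')-1)]\prod_i\rho(\tau_i,\tau_i').$$
By \SYM\ the constant and linear terms of $\chi$ at $\bar\rho$ vanish, and
$$\frac{d_nn}k\chi(\rho)=\frac{d_n(k-1)}2\bck{\Xi\zeta,\zeta}+O(n|\rho-\bar\rho|^3).$$
Because $d<\dKS$, Stirling's formula shows that the exponential of this is uniformly integrable on $\{|\rho-\bar\rho|\le\eps_n\}$. On $\cA_n'$, the other pairs carry at most $\eps_n/(1-\eps_n)$ times as much of the weight $L_{\sigma^1}L_{\sigma^2}$ as these pairs do. So they contribute $o(1)$. Lemma~\ref{Lem_clt}(iii) and \eqref{eqW2} now give $\limsup\E_0Y^2\le m\,\E\cW^2$.

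Altogether $\limsup\E_0(Y-Y')^2\le m\,\E(\cW-\cW')^2+2\delta^2\le3\delta^2$. Jointly with the cycles, $Y'$ converges to $\cW'\bar\varphi(\X(\bar g))$. This is within $\delta+\delta^2$ of $\cW\,\E[\mathsf w\one_\cA\mid\cG]$ in $L^1$. Letting $\delta\to0$ completes the proof.\qed

\appendix
\section{Proof of Lemma~\ref{Lem_pin}}\label{Apx}
Let $J$ be the number of additional pins. Then $\pr[J=j]\le1/\Theta$ for all $j$, and $\E[1/(J+1)]\le1/\Theta$. Let $\mu^j$ be the posterior after $j$ of these pins, and let $h_j$ be the mean entropy of its marginal at a uniform variable. The $h_j$ decrease and lie in $[0,\ln q]$. Given $J=j$, the chain rule shows that the mean relative entropy in the lemma is $\sum_{i<r}(h_j-h_{j+i})$. Summing over $j$ proves the first bound.

\subsection{Linear statistics}
Put $M=5q+12$ and $w(p)=(1-\ln p)^M$. Define $\alpha(\mu)\in[0,\pi/2]^\Omega$ by $\mu(\omega)=\exp(-\cot^2\alpha_\omega)$, so that $\sin^2\alpha_\omega=1/(1-\ln\mu(\omega))$. For $\omega\in\Omega$ and $\kappa\in\mathbb Z^\Omega$ let
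$$\xi_x^j=\big(\one\{\sigma^*(x)=\omega\}-\mu_x^j(\omega)\big)\,w(\mu_x^j(\omega))\,e^{{\rm i}\kappa\cdot\alpha(\mu_x^j)},\qquad R^j_{\omega,\kappa}=\frac1n\sum_x\xi_x^j,$$
with $\xi^j_x=0$ if $\mu_x^j(\omega)=0$. We first show that
\begin{equation}\label{eqQV}
\sup_j\E|\xi_x^j|^2\le C,\qquad\sum_j\E|\xi_x^{j+1}-\xi_x^j|^2\le C(1+|\kappa|)^2.
\end{equation}
By the inequalities of Burkholder and Garsia, a non-negative supermartingale $U$ satisfies $\E(\sum_j(U_{j+1}-U_j)^2)^2\le C\,\E\sup_jU_j^4$.

Now $p_j=\mu_x^j(\omega)$ is a martingale. The functions $pw(p)$ and $\arcsin((1-\ln p)^{-1/2})$ are bounded, smooth inside $(0,1)$, and convex or concave near each endpoint. So they are differences of bounded concave functions. Hence $p_jw(p_j)$ and the coordinates of $\alpha(\mu^j_x)$ are differences of bounded supermartingales.

Next, $\one\{\sigma^*(x)=\omega\}/p_j$ is a supermartingale with mean at most one, in the filtration enlarged by $\sigma^*(x)$. The function $w(1/y)$ is a linear combination of the functions $(M+\ln y)^l$ with $l\le M$, which are increasing and concave on $[1,\infty)$. So $\one\{\sigma^*(x)=\omega\}w(p_j)$ is a linear combination of non-negative supermartingales. By the maximal inequality their suprema have bounded moments of all orders. The product rule and Cauchy--Schwarz now give \eqref{eqQV}.

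Let $z_1,z_2,\dots$ be the positions of the pins. For $l\le j+2$, let $\zeta_l$ be $\xi_{z_l}$ computed from the other $j+1$ of the first $j+2$ pins. Then $\zeta_l$ has mean zero given the unpinned instance, all positions, and all other pinned values. So $\zeta_{j+1}$ is orthogonal to $\xi^j_{z_{j+2}}$, and $\zeta_{j+2}$ is orthogonal to $\xi^j_{z_{j+1}}$. Therefore
$$\E\Big[(\zeta_{j+1}-\xi^j_{z_{j+1}})\overline{(\zeta_{j+2}-\xi^j_{z_{j+2}})}\Big]=\E[\zeta_{j+1}\overline{\zeta_{j+2}}]+\E|R_{\omega,\kappa}^j|^2.$$
The $\zeta_l$ are exchangeable and $\E|\sum\zeta_l|^2\ge0$. So the first term on the right is at least $-C/(j+1)$. By Cauchy--Schwarz, $\E|R^j_{\omega,\kappa}|^2\le\E|\xi_x^{j+1}-\xi_x^j|^2+C/(j+1)$ for uniform $x$. Averaging over $J$ and using \eqref{eqQV} and Minkowski's inequality, we obtain
\begin{equation}\label{eqR}
\E R^2\le C/\Theta,\qquad\text{where }R=\sum_{\omega,\kappa}(1+|\kappa|)^{-q-2}|R_{\omega,\kappa}^J|.
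\end{equation}

\subsection{The second bound}
Suppose first that $K=1$. Put $z=\bck\Psi$ and $z'=\Psi(\mu_{y_1},\dots,\mu_{y_r})$. Then
$$\Lambda(z)-\Lambda(z')=\big[z\ln(z/z')-z+z'\big]+(z-z')(1+\ln z').$$
The bracket is non-negative. By the data processing inequality it is at most the relative entropy that we have already bounded.

In the mean of the last term we may replace $z$ by $\Psi(\sigma^*(y_1),\dots,\sigma^*(y_r))$. For $\tau\in\Omega^r$ put $b_l=\one\{\sigma^*(y_l)=\tau_l\}$, $p_l=\mu_{y_l}(\tau_l)$ and $g=\Psi(\tau)(1+\ln z')$. It suffices to show that $|\E[g\,(\prod b_l-\prod p_l)]|\le C^r/\Theta$ for each $\tau$ with $\Psi(\tau)>0$. Terms with some $p_l=0$ vanish almost surely and are omitted. We use the identity
$$\prod_lb_l-\prod_lp_l=\sum_i(b_i-p_i)\prod_{l\ne i}p_l+\sum_{i<i'}(b_i-p_i)(b_{i'}-p_{i'})\prod_{l<i}b_l\prod_{l>i,\,l\ne i'}p_l.$$
The first sum has mean zero given $G$ and the $y_l$. Fix $i<i'$, and let $A$ be the average over $y_1,\dots,y_r$ of $g$ times the corresponding term of the second sum.

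We have $|g|\le C\sum_lw(p_l)$, and the average of $(b_l+p_l)w(p_l)$ over $y_l$ is at most $C+R$. Hence
\begin{equation}\label{eqA1}
|A|\le C^r(1+R).
\end{equation}

For a better bound when $R$ is small, fix the $y_l$ with $l\ne i,i'$. Regard $z'$ as a function of $\alpha=\alpha(\mu_{y_i})$ and $\alpha'=\alpha(\mu_{y_{i'}})$, and let these range over the whole torus $(\RR/2\pi\mathbb Z)^{2q}$. Then $z'$ is a sum of $q^2$ terms $u=c\exp(-\cot^2\alpha_\omega-\cot^2\alpha'_{\omega'})$ with $0\le c\le1$. A derivative of order $m$ of such a term is at most $Cu(1-\ln u)^{2m}\le Cz'(1+|\ln z'|)^{2m}$. So the derivatives of $\ln z'$ of order at most $2q+4$ are bounded by $C(1+|\ln z'|)^{4q+9}$. Moreover $\Psi(\tau)\prod_lp_l\le z'\le q^2$.

By the choice of $M$, the function
$$\frac g{w(p_i)w(p_{i'})}=g\,\sin^{2M}\alpha_{\tau_i}\,\sin^{2M}\alpha'_{\tau_{i'}}$$
therefore extends to a $C^{2q+4}$ function on the torus. Its norm is at most $C^r(1+\sum_{l\ne i,i'}w(p_l))$. Its Fourier coefficient at $(\kappa,\kappa')$ is at most a constant times this norm times $(1+|\kappa|)^{-q-2}(1+|\kappa'|)^{-q-2}$.

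Insert the Fourier series into $A$. Averaging over $y_i$ and $y_{i'}$ produces $R^J_{\tau_i,\kappa}R^J_{\tau_{i'},\kappa'}$. Averaging over the other variables then gives
\begin{equation}\label{eqA2}
|A|\le C^rR^2(1+R).
\end{equation}
Together, \eqref{eqA1} and \eqref{eqA2} yield $|A|\le2C^rR^2$, and \eqref{eqR} finishes the proof for $K=1$.

For general $K$ we apply the argument to $\Psi/K$, with $1+\ln K+\ln z'$ in place of $1+\ln z'$. This costs a factor $K(1+\ln K)\le K^2$.\qed

\end{document}
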